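# Continuous-time random walks in expanding media: validity of the bifractional equation, long-time propagators, and the threshold of the Big Crunch

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subdiffusive continuous-time random walk (CTRW) in a uniformly expanding or contracting medium is described by a bifractional diffusion equation, whose long-time behavior has been studied mainly through moments, for power-law and exponential scale factors. We treat the full propagator for an arbitrary monotone scale factor $a(t)$ and prove three necessary and sufficient conditions. First, the equation is asymptotically exact for all walks with given exponents if and only if a mean conformal time $M(t)$ diverges. The error then vanishes uniformly over all contraction laws, however fast. Second, the propagator acquires a scaling form if and only if $M(t)$ is regularly varying, and we find all such forms. Third, the "Big Crunch" occurs if and only if $\ln[a(ut)/a(t)]/\ln t\to\infty$ for every $0<u<1$. Its threshold is thus the contraction $\exp[-(c/2)\ln^2t]$, far slower than exponential. At threshold an explicit fraction of the particles collapses and the rest escape. We also disprove a conjecture on the monotonicity of the kurtosis and prove a corrected version.

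## I. INTRODUCTION

Random motion on a substrate that stretches or shrinks is found in growing tissues and biofilms and, on a far larger scale, in the propagation of cosmic rays. The transport is often anomalous, and the CTRW [1,2] is the usual model for it. Building on the Brownian theory of Ref. [3], Le Vot, Abad and Yuste [4] placed a CTRW in a medium with scale factor $a(t)$. An expansion at small wave number and frequency led them to a bifractional diffusion equation (FDE). For subdiffusive walks they computed moments for power-law and exponential scale factors. They found that an exponential contraction drives all the moments to zero, an effect they named the Big Crunch.

The equation has since been extended to nonuniform growth, forces and reactions [5–8], and given a Langevin formulation [9]. Le Vot, Abad, Metzler and Yuste [10] obtained the limiting kurtosis for power-law growth and noticed that it takes the Gaussian value at a marginal exponent. They conjectured that the kurtosis decreases in time on every growing domain and increases on every shrinking one. On the mathematical side, fractional equations with time-dependent coefficients have known stochastic representations [11] and arise as scaling limits of CTRWs [12,13]. In those limits the coefficients are prescribed on the macroscopic time scale while the steps shrink. They do not cover a fixed walk in an arbitrary fixed medium at long times. Limit theorems for weighted sums over heavy-tailed renewal epochs are also available for regularly varying weights that depend on the age of each epoch [14].

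To our knowledge, three questions remain open for a general scale factor. When does the FDE describe the walk? When does its propagator approach a scaling form? Which contractions produce a Big Crunch? We answer all three for every monotone $a(t)$ and for the whole subdiffusive range of the FDE, including long-tailed jumps.

Section II defines the model and a random conformal time. Section III determines the range of validity of the FDE. Section IV classifies the long-time propagators and settles the kurtosis conjecture. Section V treats the Big Crunch, and Sec. VI gives our conclusions. A coupling used in Sec. III is constructed in the Appendix.

## II. CTRW MODEL IN AN EXPANDING MEDIUM: THE RANDOM CONFORMAL TIME

### A. The walk and the FDE

Throughout, $0<\alpha<1$ and $0<\mu\le2$. Waiting times and jumps are independent, with probability density functions (pdfs) $\varphi$ and $\lambda$, the latter symmetric. In units where the diffusion constant is one, we assume only that

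$$\int_t^\infty\varphi(s)\,ds\sim\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\quad(t\to\infty),\qquad 1-\hat\lambda(k)\sim|k|^\mu\quad(k\to0).\tag{1}$$

The scale factor is continuous, positive and monotone, with $a(0)=1$. The medium is called expanding if $a$ is nondecreasing and contracting if it is nonincreasing. We write $f=a^{-\mu}$ and, when it exists, $H=\dot a/a$. The letters $C$ and $c_0$ denote positive constants that may change from line to line.

A walker that starts at the origin and makes jumps $\Delta y_j$ at times $t_j$ has comoving position

$$X_w(t)=\sum_{t_j\le t}\frac{\Delta y_j}{a(t_j)}.\tag{2}$$

The FDE of Ref. [4] is

$$\frac{\partial W}{\partial t}=\frac{1}{a^\mu(t)}\,\nabla^\mu\,{}_0\mathcal D_t^{1-\alpha}W,\qquad W(x,0)=\delta(x).\tag{3}$$

We denote by $X(t)$ a random variable with pdf $W(x,t)$. The physical position $Y(t)=a(t)X(t)$ has pdf $P(y,t)$.

### B. Propagator

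Let $S(r)$ be the stable subordinator with $\langle e^{-sS(r)}\rangle=e^{-rs^\alpha}$, and let $E(t)=\inf\{r:S(r)>t\}$. We use the following standard facts [15,16]. The process $E$ is continuous and nondecreasing, and $E_t(u)\equiv t^{-\alpha}E(ut)$ has the same law as $E(u)$, as a process. For $0=s_0<s_1<\dots<s_n$,

$$\langle dE(s_1)\cdots dE(s_n)\rangle=\prod_{i=1}^nh(s_i-s_{i-1})\,ds_i,\qquad h(s)=\frac{s^{\alpha-1}}{\Gamma(\alpha)}.\tag{4}$$

Almost surely $E$ is constant near $u=1$. The last renewal time $G=\inf\{u:E(u)=E(1)\}$ follows the generalized arcsine law,

$$\Pr(G\in du)=\frac{\sin\pi\alpha}{\pi}\,u^{\alpha-1}(1-u)^{-\alpha}\,du,\qquad0<u<1.\tag{5}$$

We define the random conformal time and its mean by

$$T(t)=\int_0^tf(s)\,dE(s),\qquad M(t)=\langle T(t)\rangle=\frac1{\Gamma(\alpha)}\int_0^t\frac{s^{\alpha-1}}{a^\mu(s)}\,ds.\tag{6}$$

We understand Eq. (3) in Fourier space, with $\widehat W$ absolutely continuous in time. Then $v=\partial_t\widehat W$ obeys the Volterra equation $v=-|k|^\mu f\,(h+h*v)$. Since $f$ is locally bounded, its unique solution is the Neumann series. By Eq. (4), the $n$th term of the resulting series for $\widehat W$ is $(-|k|^\mu)^n\langle T^n\rangle/n!$. Hence

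$$\widehat W(k,t)=\big\langle e^{-|k|^\mu T(t)}\big\rangle,\qquad X(t)\overset{d}{=}T(t)^{1/\mu}Z,\tag{7}$$

where $Z$ is independent of $E$ and $\langle e^{ikZ}\rangle=e^{-|k|^\mu}$. This representation is known [9,11] and is only our starting point. By self-similarity,

$$T(t)\overset{d}{=}t^\alpha\int_0^1f(ut)\,dE(u).\tag{8}$$

## III. RANGE OF VALIDITY OF THE FDE

We measure the error of the FDE by

$$\Delta_a(t)=\sup_{R>0}\big|\Pr(|X_w(t)|\le R)-\Pr(|X(t)|\le R)\big|.\tag{9}$$

By symmetry this is twice the Kolmogorov distance between the two laws. It is the same in comoving and physical coordinates. For any $\varphi$ and $\lambda$ obeying Eq. (1), we shall prove that

$$\lim_{t\to\infty}\ \sup_{a\text{ contracting}}\Delta_a(t)=0,\tag{10}$$

$$\lim_{m\to\infty}\ \sup\{\Delta_a(t):a\text{ expanding},\ M(t)\ge m\}=0.\tag{11}$$

We then show that the FDE fails for suitable walks when $M(\infty)<\infty$. Thus **the FDE is asymptotically exact for all walks obeying Eq. (1) if and only if $M(\infty)=\infty$.**

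Let $N(t)$ be the number of jumps up to time $t$, and put $N_t(u)=t^{-\alpha}N(ut)$. In the Appendix, $N$ and $E$ are constructed on one probability space so that

$$t_j/S(j)\to1\ \text{almost surely},\qquad\sup_{u\le1}|N_t(u)-E_t(u)|\to0\ \text{in probability},\tag{12}$$

and, for every $\epsilon>0$ and all $r\ge0$,

$$\langle|N(r)-E(r)|\rangle\le\epsilon r^\alpha+C_\epsilon.\tag{13}$$

### A. Contracting media

Suppose that Eq. (10) fails. Then the two probabilities in Eq. (9) stay apart along a sequence $t\to\infty$, with $a$ and $R$ allowed to depend on $t$. The functions

$$g_t(u)=t^\alpha R^{-\mu}f(ut),\qquad0\le u\le1,$$

are nondecreasing. By Helly's theorem we may assume that they converge pointwise to a function $g$ with values in $[0,\infty]$. Let $u_*=\sup\{u:g(u)<\infty\}$, with $u_*=0$ if this set is empty. Then

$$\int_0^1g_t\,dE\to I\equiv\int_0^1g\,dE\quad\text{almost surely}.\tag{14}$$

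For $G<u_*$ this is bounded convergence. For $G>u_*$ it follows from Fatou's lemma, with $I=\infty$. The event $G=u_*$ has probability zero.

Given the jump times, the characteristic function of $X_w(t)/R$ is

$$\Pi_t=\prod_{t_j\le t}\hat\lambda(k_j),\qquad|k_j|^\mu=|k|^\mu t^{-\alpha}g_t(t_j/t).$$

We claim that, for every $k\neq0$,

$$\Pi_t-\exp\Big(-|k|^\mu\int_0^1g_t\,dE_t\Big)\to0\quad\text{in probability}.\tag{15}$$

Fix $\delta>0$. Let $A$ be the event that $E_t$ is constant on $[u_*-2\delta,1+\delta]$, taken to be empty if $u_*\le2\delta$. Let $B$ be the event that $E_t(1)-E_t(u_*+\delta)>\delta$, taken to be empty if $u_*+\delta\ge1$. The probability of $A\cup B$ does not depend on $t$, and it tends to one as $\delta\to0$. It therefore suffices to prove Eq. (15) on each event.

On $A$, no $S(j)$ lies strictly between $(u_*-2\delta)t$ and $(1+\delta)t$. By Eq. (12), apart from an event of vanishing probability, the walker makes no jump in $[(u_*-\delta)t,t]$. On $[0,u_*-\delta]$ we have $g_t\le C$ for large $t$, so the $k_j$ tend to zero uniformly. Equation (1) then gives

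$$\Pi_t=\exp\Big[-(1+o(1))\,|k|^\mu\int_0^{u_*-\delta}g_t\,dN_t\Big].$$

Integration by parts shows that replacing $N_t$ with $E_t$ changes the integral by at most $2C\sup|N_t-E_t|$. This proves Eq. (15) on $A$.

On $B$, apart from an event of vanishing probability, there are at least $\delta t^\alpha/2$ jumps in $((u_*+\delta)t,t]$. Because $\lambda$ is a pdf obeying Eq. (1), one has $|\hat\lambda(k)|\le\exp[-c_0\min(1,|k|^\mu)]$ for all $k$. Hence

$$|\Pi_t|\le\exp\Big[-\tfrac12c_0\delta\,\min\big(t^\alpha,|k|^\mu g_t(u_*+\delta)\big)\Big]\to0.$$

The second term in Eq. (15) also vanishes, since the integral exceeds $\delta g_t(u_*+\delta)\to\infty$. This proves the claim.

By Eqs. (7), (8), (14) and (15), the characteristic functions of $X_w(t)/R$ and $X(t)/R$ both tend to $\langle e^{-|k|^\mu I}\rangle$ for $k\ne0$. This is the Fourier transform of the measure $\omega(\cdot)=\Pr(I<\infty,\ I^{1/\mu}Z\in\cdot\,)$, whose mass may be less than one. By Parseval's identity, both laws converge to $\omega$ when tested on smooth functions of compact support. Since $\omega$ has no atoms at $\pm1$, both probabilities in Eq. (9) tend to $\omega([-1,1])$. This contradiction proves Eq. (10).

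The result depends on the infinite mean waiting time. For exponential waiting times ($\alpha=1$) and $a=e^{-|H|t}$, the stationary characteristic function of the walk in physical space is

$$\exp\Big\{-\int_0^\infty\big[1-\hat\lambda(ke^{-|H|s})\big]\,ds\Big\}.$$

Even for $\hat\lambda=e^{-|k|^\mu}$, this is strictly larger than the FDE value $\exp[-|k|^\mu/(\mu|H|)]$ at every $k\ne0$.

### B. Expanding media

Now $f$ is nonincreasing, so there is a probability measure $\nu$ on $[0,t]$ with $\nu([s,t])=f(s)$. Writing $T_w=\sum_{t_j\le t}f(t_j)$, we have

$$T_w=\int N(r)\,\nu(dr),\qquad T=\int E(r)\,\nu(dr),\qquad M=\int\frac{r^\alpha\,\nu(dr)}{\Gamma(1+\alpha)}.\tag{16}$$

Equation (13) gives $\langle|T_w-T|\rangle\le\epsilon M+C_\epsilon$, with $C_\epsilon$ independent of $a$ and $t$. Moreover, $T/M$ is a weighted average of the identically distributed variables $E(r)/\langle E(r)\rangle$. By Jensen's inequality,

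$$\langle\Phi(T/M)\rangle\le\big\langle\Phi\big(\Gamma(1+\alpha)E(1)\big)\big\rangle\quad\text{for every convex }\Phi\ge0.\tag{17}$$

Take any sequence of pairs $(a,t)$ with $M\to\infty$. Since $T/M$ has mean one, it converges in distribution along a subsequence to some $\Xi$. Equation (17) with $\Phi(z)=e^{-qz}$ and $q\to\infty$ shows that $\Xi>0$ almost surely.

Because $a\ge1$, Eq. (1) shows that the conditional characteristic function of $X_w/M^{1/\mu}$ is $\exp[-(1+o(1))|k|^\mu T_w/M]$. Also $(T_w-T)/M\to0$ in mean. Thus $X_w/M^{1/\mu}$ and $X/M^{1/\mu}$ both converge to $\Xi^{1/\mu}Z$. This limit has a continuous distribution function, so the distribution functions converge uniformly. Equation (11) follows.

### C. Frozen propagators are not universal

Suppose that $M(\infty)<\infty$, which requires an expanding medium. Equations (13) and (16) give $\sum_j\langle f(t_j)\rangle<\infty$. Keep $\varphi$ fixed and take $\Delta y_j=\zeta_j^{1/\mu}Z_j$, where the $Z_j$ are independent copies of $Z$. The independent factors $\zeta_j$ equal $p$ with probability $1/(1+p)$, and $1/p$ otherwise. Since $\langle\zeta_j\rangle=1$, Eq. (1) holds for every $0<p<1$.

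By stability, $X_w(t)\overset d=U(t)^{1/\mu}Z$ with $U(t)=\sum_{t_j\le t}\zeta_jf(t_j)$. Dominated convergence gives

$$\langle\min(1,U(\infty))\rangle\le\sum_j\big\langle\min(1,\zeta_jf(t_j))\big\rangle\to0\qquad(p\to0).$$

On the other hand, $T(t)\ge T(1)>0$ for $t\ge1$. Given $\epsilon>0$, choose $R$ so that $\Pr(|X(1)|\le R)<\epsilon/2$. Then choose $p$ so that $\Pr(U(\infty)^{1/\mu}|Z|\le R)>1-\epsilon/2$. It follows that $\Delta_a(t)>1-\epsilon$ for all $t\ge1$. The worst-case error at long times is therefore either zero or maximal.

For $a=(1+t/t_0)^\gamma$, the FDE is asymptotically exact for all walks precisely when $\gamma\le\alpha/\mu$. An exponential expansion never has this property. Equation (11) nevertheless shows that the FDE is accurate for a given walk if $M$ becomes large before it saturates, as happens for the slow expansions simulated in Ref. [4].

## IV. LONG-TIME SHAPE OF THE PROPAGATOR

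Let $K(t)=\langle T^2\rangle/M^2$. For $\mu=2$ the kurtosis of the propagator is $3K(t)$. We shall prove that **the following statements are equivalent**:

1. For some length $\ell(t)>0$, the law of $X(t)/\ell(t)$ converges to a probability law other than $\delta(x)$.
2. $K(t)$ has a finite limit $K_\infty$.
3. $M$ is regularly varying: $M(ut)/M(t)\to u^\rho$ for all $u>0$ and some $\rho\ge0$.

When $M(\infty)=\infty$, Sec. III transfers the equivalence of statements 1 and 3, and the limit laws, to the walk itself. The necessity of regular variation is in the spirit of the converse Darling–Kac theorem [17]. Here, however, the unknown function is a weight placed on the clock, and the clock itself is fixed.

### A. A growth bound

We first show that each of the three statements implies

$$t^\alpha f(t)\le CM(t)\quad\text{for large }t.\tag{18}$$

For an expanding medium this always holds, by Eq. (6). For a contracting medium, statement 3 gives it through $t^\alpha f(t)\le C[M(2t)-M(t)]$.

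Consider then a contracting medium that obeys statement 1 or 2. There are $b(t)>0$ and $\epsilon>0$ such that $T/b$ is tight and $\Pr(T>\epsilon b)>\epsilon$ for large $t$. Under statement 1, take $b=\ell^\mu$ and apply the continuity theorem for Laplace transforms to Eq. (7). Under statement 2, take $b=M$ and use the Paley–Zygmund inequality.

Choose $u_1<u_2<1$ with $\Pr(G>u_1)<\epsilon/2$. The right-hand side of Eq. (8) is at most $t^\alpha f(u_1t)E(1)$ when $G\le u_1$. It is always at least $t^\alpha f(u_2t)[E(1)-E(u_2)]$. Hence

$$t^\alpha f(u_1t)\ge c_0b(t),\qquad t^\alpha f(u_2t)\le Cb(t),$$

so that $f(u_2t)\le Cf(u_1t)$ for large $t$. Iteration gives $f(t)\le Cf(t/2)$. Since $M(t)\ge c_0t^\alpha f(t/2)$, Eq. (18) follows.

All the moments of $T/M$ are now bounded at long times. This follows from Eq. (17) for an expansion, and from $T\le f(t)E(t)$ and Eq. (18) for a contraction. Under statement 1, the Paley–Zygmund inequality and the tightness of $T/\ell^\mu$ show that $M/\ell^\mu$ is bounded. The moments of $T/\ell^\mu$ therefore converge to those of its nonzero limit. Thus statement 1 implies statement 2.

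### B. Necessity of regular variation

From Eq. (4),

$$\langle T^2(t)\rangle=2\int_0^tJ\,dM,\qquad J(t)=\int_0^t(1-r/t)^{\alpha-1}\,dM(r).\tag{19}$$

Assume Eq. (18), and put $M_t(u)=M(ut)/M(t)$. Then $M_t'=g_th$, where now $g_t(u)=t^\alpha f(ut)/M(t)$. Equation (18) says that $tM'\le CM$. Consequently, on compact subsets of $(0,\infty)$ and for large $t$, the monotone functions $g_t$ are bounded, and $M_t$ is bounded away from zero and infinity.

Every sequence $t\to\infty$ thus has a subsequence along which $g_t\to g$ pointwise and $M_t\to M_*$ locally uniformly. We call $M_*$ a limit profile. It is positive, with $M_*(1)=1$ and $M_*'=gh$ almost everywhere. Allowing for an atom $M_*(0+)$ of $dM_*$ at the origin, we have

$$\frac{J(ut)}{M(t)}\to J_*(u)=\int_{[0,u]}(1-r/u)^{\alpha-1}\,dM_*(r).\tag{20}$$

The convergence is locally bounded in $u$, because the densities $g_th$ are bounded near the integrable singularity $r=u$.

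Assume now statement 2. Equations (19) and (20) give, for $0<u<v$,

$$2\int_u^vJ_*\,dM_*=K_\infty\big[M_*^2(v)-M_*^2(u)\big].$$

Therefore $J_*=K_\infty M_*$ almost everywhere on the set where $g>0$. Up to an endpoint, that set is an interval $(0,u_0)$ with $0\le u_0\le\infty$. For an expansion this holds because $g$ is nonincreasing. For a contraction, $g$ is nondecreasing and $M_*(u)=\int_0^ugh>0$, so $u_0=\infty$.

Equation (5) and the beta integral give

$$\langle J_*(uG)\rangle=\int_{[0,u]}dM_*(r)\,\frac{\sin\pi\alpha}{\pi}\int_{r/u}^1(w-r/u)^{\alpha-1}(1-w)^{-\alpha}\,dw=M_*(u).$$

We thus arrive at the linear equation

$$M_*(u)=K_\infty\langle M_*(uG)\rangle,\qquad0<u<u_0.\tag{21}$$

We solve it with the Lau–Rao theorem [18]. Let $m$ be a finite measure with a positive density on $(0,\infty)$, and let $\psi>0$ be continuous. The theorem states that if $\psi(x)=\int\psi(x+z)\,m(dz)$ for all $x\ge0$, then $\psi(x)=\psi(0)e^{-\rho x}$, where $\int e^{-\rho z}m(dz)=1$.

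Apply this to $\psi(x)=M_*(ve^{-x})$ with $v<u_0$. Every limit profile is then of the form

$$M_*(u)=C\min(u,u_0)^\rho,\quad\text{or}\quad M_*\equiv1\ \text{ if }u_0=0.\tag{22}$$

Here $\rho\ge0$ is the unique root of $K_\infty\langle G^\rho\rangle=1$, so it does not depend on the subsequence. If $\rho=0$, all limit profiles equal one and statement 3 holds.

For $\rho>0$ it remains to exclude $0<u_0<\infty$, and to exclude switching between $u_0=0$ and $u_0=\infty$. Let $q(t)=M(2t)/M(t)$. By Eq. (22), $\limsup q\le2^\rho$. If $q\to2^\rho$, every limit profile has $u_0=\infty$, and statement 3 holds.

Otherwise choose $\theta$ with $\liminf q<\theta<2^\rho$. For all sufficiently large $t$, the inequality $q(t)\le\theta$ implies $q\le\theta$ throughout $[2t,4t]$. Indeed, a sequence of exceptions would produce a profile with $M_*(2)\le\theta$, hence with $u_0<2$. That profile is constant on $[2,\infty)$, so $q(ut)\to1<\theta$ uniformly for $2\le u\le4$, a contradiction.

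Starting from one large $t$ with $q(t)\le\theta$ and iterating, we find $q\le\theta$ on $[2t,\infty)$. Every limit profile then obeys $M_*(2u)\le\theta M_*(u)$ for all $u>0$, which forces $u_0=0$. Thus statement 3 holds in this case too, with index zero.

### C. The limiting propagators

Assume statement 3 and take $\ell=M^{1/\mu}$. There are three cases.

If $M(\infty)<\infty$, then $T(t)$ increases to a finite positive limit and the comoving propagator freezes.

If $M(\infty)=\infty$ and $\rho=0$, Eq. (20) with $M_*\equiv1$ gives $J\sim M$. Then $\langle T^2\rangle\sim M^2$ by Eq. (19), so $T/M\to1$ in mean square.

If $\rho>0$, then $g(u)h(u)=\rho u^{\rho-1}$ almost everywhere. Both $g_th$ and $gh$ have unit integral on $(0,1)$, so $\int_0^1|g_t-g|h\to0$ by Scheffé's lemma. Equations (4) and (8) then show that $T/M$ converges in distribution to

$$\Xi_\rho=\rho\,\Gamma(\alpha)\int_0^1u^{\rho-\alpha}\,dE(u).$$

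The moments of $\Xi_\rho$ follow from Eq. (4) by successive beta integrals. They give, whenever $M(\infty)=\infty$,

$$\lim_{t\to\infty}\widehat W\big(k/M^{1/\mu}(t),t\big)=\sum_{n=0}^\infty\frac{(-|k|^\mu)^n}{n!}\prod_{j=0}^{n-1}\frac{\Gamma(\alpha)\,\Gamma(1+j\rho)}{\Gamma(\alpha+j\rho)}.\tag{23}$$

The series is entire in $|k|^\mu$, and it reduces to $e^{-|k|^\mu}$ at $\rho=0$. This proves statement 1 and completes the equivalence. Moment sequences of this form are known from the local times of reinforced Bessel processes [19]. The new point is that no other scaling form can occur in a monotone medium that does not freeze.

For a power law with $\gamma\le\alpha/\mu$ one has $\rho=\alpha-\mu\gamma$. For $\mu=2$, the $n=2$ term of Eq. (23) reproduces the limiting kurtosis of Ref. [10]. The "Gaussian-like" behavior reported there at $\gamma=\alpha/2$ is true convergence to a Gaussian. It occurs for every scale factor that makes $M$ slowly varying and unbounded, because the conformal time then self-averages.

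### D. Kurtosis

By Eq. (19), $K(t)=M^{-2}(t)\int_0^t\kappa\,d(M^2)$ is a running average of $\kappa=J/M$. In turn, $\kappa(t)$ is the mean of the increasing function $(1-u)^{\alpha-1}$ under the pdf proportional to $u^{\alpha-1}f(ut)$ on $(0,1)$.

Multiplying a pdf by a nonincreasing factor and normalizing cannot raise the mean of an increasing function. Comparison with $f\equiv1$ therefore gives $K(t)\le K(0+)$ for every expansion. In the same way, $K(t)\ge K(0+)$ for every contraction. The inequalities are strict if $a$ is strictly monotone.

For continuously differentiable $a$ and $t'>t$,

$$\frac{\partial}{\partial u}\ln\frac{f(ut')}{f(ut)}=-\frac\mu u\big[ut'H(ut')-utH(ut)\big].$$

The same comparison shows that $\kappa$, and hence **$K$, is nonincreasing if $tH(t)$ is nondecreasing, and nondecreasing if $tH(t)$ is nonincreasing.** This covers all power laws and exponentials.

Without such a condition the conjecture of Ref. [10] is false. For $a=[1+\ln(1+t)]^{\pm1}$ one has $\rho=\alpha$, so $K_\infty=K(0+)$. The kurtosis leaves its static value and then returns to it.

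## V. THE BIG CRUNCH

### A. Criterion for collapse

In an expanding medium $a^\mu(t)T(t)\ge E(t)$, so the particles escape to infinity. For a contracting medium, Eq. (8) gives

$$a^\mu(t)T(t)\overset d=\int_0^1v_t(u)\,dE(u),\qquad v_t(u)=t^\alpha\Big[\frac{a(t)}{a(ut)}\Big]^\mu.\tag{24}$$

Suppose only that no probability escapes to infinity, meaning that the laws of $Y(t)$ are tight as $t\to\infty$. The integral in Eq. (24) is at least $v_t(u)[E(1)-E(u)]$, and the bracket is positive with positive probability. Hence $v_t(u)$ is bounded for each fixed $u<1$, that is,

$$\ln\frac{a(ut)}{a(t)}\ge\frac\alpha\mu\ln t-C_u.$$

Apply this with $u^{1/n}$ in place of $u$, at the $n$ times $t,u^{1/n}t,\dots,u^{(n-1)/n}t$, and add the results. The lower limit of $\ln[a(ut)/a(t)]/\ln t$ is then at least $n\alpha/\mu$. Since $n$ is arbitrary,

$$\lim_{t\to\infty}\frac{\ln[a(ut)/a(t)]}{\ln t}=\infty\qquad\text{for every }0<u<1.\tag{25}$$

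Conversely, Eq. (25) gives $v_t(u)\to0$ for every $u<1$. The integral in Eq. (24) is at most $v_t(G)E(1)$, which then tends to zero.

We conclude that **$P(y,t)\to\delta(y)$ if and only if Eq. (25) holds.** The criterion does not involve $\alpha$ or $\mu$, and by Eq. (10) it applies to the walk as well.

The proof also shows that tightness alone forces collapse. No monotone scale factor can therefore balance subdiffusion and produce a stationary physical propagator of nonzero width. For $\alpha=1$, an exponential contraction does produce one [3,4].

### B. Propagator for rapid contractions

Suppose that $a(t)/a(ut)\to0$ for every $0<u<1$. We claim that

$$\sup_{R>0}\Big|\Pr(|Y(t)|\le R)-\Pr\Big(t^{\alpha/\mu}\frac{a(t)}{a(Gt)}\le R\Big)\Big|\to0.\tag{26}$$

As in Sec. III A, take any sequence of times and radii, and pass to a subsequence along which $g_t=v_t/R^\mu$ converges to some $g$. For $0<u<u'\le1$ the ratio $g_t(u)/g_t(u')$ tends to zero. Thus $g=0$ below $u_*$ and $g=\infty$ above it. By Eq. (14), $I=0$ if $G<u_*$ and $I=\infty$ if $G>u_*$. Both probabilities in Eq. (26) then tend to $\Pr(G<u_*)$, which proves the claim. By Eq. (10), the same formula holds for the walk.

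Equation (26) has a simple reading. A particle's distance from the origin is set by how much the medium has shrunk since its last jump, which occurred at time $Gt$.

### C. Critical contraction: partial Big Crunch

Let $t|H(t)|/\ln t\to c$, as happens for $a=\exp[-(c/2)\ln^2(1+t)]$. For finite $c$,

$$\frac{\ln[a(ut)/a(t)]}{\ln t}\to c\ln\frac1u.$$

If $c=0$, then $v_t(u)\to\infty$ for every $u$ and all the probability escapes. If $c=\infty$, Eq. (25) holds. For $0<c<\infty$, Eq. (26) gives

$$\frac{\ln|Y(t)|}{\ln t}\ \overset{d}{\longrightarrow}\ \frac\alpha\mu+c\ln G.\tag{27}$$

The limit takes both signs. A fraction

$$p_c=\frac{\sin\pi\alpha}{\pi}\int_0^{\exp[-\alpha/(\mu c)]}u^{\alpha-1}(1-u)^{-\alpha}\,du\tag{28}$$

of the particles collapses onto the origin, and the fraction $1-p_c$ escapes to infinity. These are fractions of the ensemble at a given long time. For $\alpha=1/2$ and $\mu=2$, one has $p_c=(2/\pi)\arcsin e^{-1/(8c)}$.

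### D. Exponential and stretched exponential contraction

For $a=\exp[-(t/t_0)^\beta]$, Eq. (25) holds for every $\beta>0$. Equation (26) gives

$$-\Big(\frac{t_0}{t}\Big)^\beta\ln|Y(t)|\ \overset d\longrightarrow\ 1-G^\beta.$$

For $\mu=2$, on the other hand, Eq. (6) yields

$$\langle y^2\rangle=2a^2M\sim\frac{t_0^\beta}{\beta\,\Gamma(\alpha)}\,t^{\alpha-\beta}.\tag{29}$$

At $\beta=1$ this is the decay $t^{\alpha-1}$ found in Ref. [4], although typical distances are exponentially small. At $\beta=\alpha$ the variance reaches a plateau, and for $\beta<\alpha$ it diverges. In all these cases the propagator collapses to $\delta(y)$. The variance is carried by a vanishing fraction of particles that have jumped recently, so it cannot locate the threshold of the Big Crunch.

## VI. CONCLUSIONS

We have studied subdiffusive CTRWs in media with an arbitrary monotone scale factor. The bifractional equation of Ref. [4] is asymptotically exact for all such walks precisely when the mean conformal time diverges, and it is uniformly accurate over all contracting media. Its propagator has a scaling form precisely when that time is regularly varying. Apart from frozen profiles, the possible forms are the one-parameter family (23).

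The Big Crunch obeys the criterion (25). It begins at Hubble rates of order $\ln t/t$, where the collapsed fraction (28) varies continuously between zero and one. A stationary physical profile of nonzero width is impossible. For experiments on shrinking gels or vesicles, this suggests measuring the fraction of tracers near the origin, since a growing variance is compatible with complete collapse.

Our proofs give no rate of convergence in Eqs. (10) and (11), and they rely on the expansion being monotone and uniform. Oscillating and inhomogeneous media remain open.

## APPENDIX: COUPLING OF THE WALK TO THE STABLE CLOCK

We use a quantile coupling, a standard device for stable domains of attraction [20]. Let $\eta_j=S(j)-S(j-1)$, and let $F_\eta$ and $F_\varphi$ be the distribution functions of $\eta_j$ and of the waiting time. Define

$$t_j-t_{j-1}=F_\varphi^{-1}\big(F_\eta(\eta_j)\big),$$

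with the sum of these increments starting from zero. The increments are independent and have pdf $\varphi$.

Both tails have the asymptotic form (1), so $F_\varphi^{-1}(F_\eta(z))/z\to1$ as $z\to\infty$. Therefore $|t_j-S(j)|\le\epsilon S(j)+C_\epsilon j$ for every $\epsilon>0$. Since $\langle\eta_j\rangle=\infty$, the law of large numbers gives $S(j)/j\to\infty$. This proves the first part of Eq. (12).

Inverting this relation shows that, for each $0<\epsilon<1$, there is an almost surely finite $C'$ such that

$$E((1-\epsilon)s)-C'\le N(s)\le E((1+\epsilon)s)+C'\qquad\text{for all }s\ge0.$$

Consequently,

$$\sup_{u\le1}|N_t(u)-E_t(u)|\le C't^{-\alpha}+\sup_{u\le1}\big[E_t((1+\epsilon)u)-E_t((1-\epsilon)u)\big].$$

The law of the last term does not depend on $t$, and this term vanishes as $\epsilon\to0$ because $E$ is continuous. This proves the second part of Eq. (12).

Finally, Eq. (1) implies $1-\tilde\varphi(s)\sim s^\alpha$ for the Laplace transform of $\varphi$. Markov's inequality then gives, for $r\ge1$,

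$$\Pr(N(r)\ge j)\le e\,\tilde\varphi(1/r)^j\le\exp(1-c_0j/r^\alpha).$$

Hence $N(r)/r^\alpha$ and $E(r)/r^\alpha$ have bounded second moments for $r\ge1$. Their difference tends to zero in probability by Eq. (12), and therefore also in mean. This is Eq. (13).

## REFERENCES

[1] E. W. Montroll and G. H. Weiss, J. Math. Phys. **6**, 167 (1965).

[2] R. Metzler and J. Klafter, Phys. Rep. **339**, 1 (2000).

[3] S. B. Yuste, E. Abad, and C. Escudero, Phys. Rev. E **94**, 032118 (2016).

[4] F. Le Vot, E. Abad, and S. B. Yuste, Phys. Rev. E **96**, 032117 (2017); arXiv:1706.06793.

[5] C. N. Angstmann, B. I. Henry, and A. V. McGann, Phys. Rev. E **96**, 042153 (2017).

[6] F. Le Vot and S. B. Yuste, Phys. Rev. E **98**, 042117 (2018); arXiv:1807.07795.

[7] F. Le Vot, S. B. Yuste, and E. Abad, Phys. Rev. E **100**, 012142 (2019); arXiv:1904.12814.

[8] E. Abad, C. N. Angstmann, B. I. Henry, A. V. McGann, F. Le Vot, and S. B. Yuste, Phys. Rev. E **102**, 032111 (2020); arXiv:2002.06011.

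[9] X. Wang and Y. Chen, Phys. Rev. E **107**, 024105 (2023); arXiv:2211.00847.

[10] F. Le Vot, E. Abad, R. Metzler, and S. B. Yuste, New J. Phys. **22**, 073048 (2020); arXiv:2004.08605.

[11] M. Magdziarz, J. Gajda, and T. Zorawik, J. Stat. Phys. **154**, 1241 (2014); M. Magdziarz and T. Zorawik, arXiv:1509.09051.

[12] B. Baeumer and P. Straka, arXiv:1501.00533.

[13] A. Søjmark and F. Wunderlich, arXiv:2401.13543.

[14] A. Iksanov, Z. Kabluchko, A. Marynych, and G. Shevchenko, Stoch. Process. Appl. **127**, 80 (2017); arXiv:1602.07485.

[15] N. H. Bingham, Z. Wahrscheinlichkeitstheorie verw. Geb. **17**, 1 (1971).

[16] J. Bertoin, *Lévy Processes* (Cambridge University Press, 1996), Chap. III.

[17] D. A. Darling and M. Kac, Trans. Am. Math. Soc. **84**, 444 (1957).

[18] K.-S. Lau and C. R. Rao, Sankhyā A **44**, 72 (1982).

[19] J. Bertoin, Ann. Henri Lebesgue **5**, 1277 (2022).

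[20] G. Simons and W. Stout, Ann. Probab. **6**, 294 (1978).
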